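\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newcommand{\Wo}{\mathring{W}}
\newcommand{\ind}{\operatorname{ind}}

\title[]{A maximum principle for the Sturm--Liouville problem with
a self-similar indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\noindent UDC~517.984
\begin{abstract}
We give a short proof of the theorem of Vladimirov and Sheipak on the eigenvalue
asymptotics of the problem
\begin{gather*}
	-y''-\lambda\rho y=0,\\ y(0)=y(1)=0,
\end{gather*}
whose weight may change sign and is the generalized derivative of an
arithmetically self-similar function in \(L_2[0,1]\). No renewal theorem is
used. The normalized counting function is enclosed between two semicontinuous
barriers, and a discrete maximum principle gives the existence, continuity and
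positivity of the periodic coefficient for both signs of \(\lambda\) at once.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the boundary value problem
\begin{gather}\label{eq:1}
	-y''-\lambda\rho y=0,\\ \label{eq:2} y(0)=y(1)=0,
\end{gather}
where \(\rho\in\Wo_2^{-1}[0,1]\) has a self-similar primitive \(P\in L_2[0,1]\).
When \(\rho\) is a self-similar measure, the asymptotics of the eigenvalue
counting function were found by Solomyak and Verbitsky~\cite{SV}; see also
Kigami and Lapidus~\cite{KL}. Vladimirov and Sheipak~\cite[Theorem~4.2]{VSh1}
removed the sign restriction. They showed that for arithmetically self-similar
\(P\), under a parity condition, the counting function behaves on each half-axis
like a power of \(|\lambda|\) times a continuous periodic function of
\(\ln|\lambda|\).

The proof in~\cite{VSh1} rests on two renewal theorems, one for a scalar
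equation and one for a system, with remainders uniform in the free term. They
are obtained from generating functions and Cauchy's inequalities,
following~\cite{LV}. The counting function is smoothed so that these theorems
apply, and the smoothing is removed by a second passage to the limit. Positivity
is then read off from the renewal formulae. The basic spectral facts come from
the theory of definitizable pencils~\cite{LSY}. The later work known to us
either quotes the result~\cite{Vl,Ra} or again goes through renewal
theory~\cite{VSh2,En}.

We prove the same theorem, in full, without these tools. The proof comes from
two observations. First, the counting functions with strict and with non-strict
inequality give, after normalization, a lower semicontinuous supersolution and
an upper semicontinuous subsolution of one homogeneous averaging equation. Their
common limit is therefore automatically continuous. Second, if the spectral
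parameter is kept on \(\mathbb R\setminus\{0\}\) and no logarithm is taken, then
no system appears. The limit is invariant under the multiplicative group
generated by the scaling factors, and the parity condition serves only to
identify this group. We use the spectral theorem for compact self-adjoint
operators, the compactness of the embedding \(\Wo_2^1[0,1]\subset C[0,1]\), and
uniqueness for linear differential systems with integrable coefficients.

Several ingredients are borrowed. The splitting inequality of
Lemma~\ref{lem:split} is~\cite[Lemma~4.1]{VSh1}, which extends formula~(18)
of~\cite{SV}; we include a short proof. The quasi-derivative in
Lemma~\ref{lem:K} is that of Savchuk and Shkalikov~\cite{SaSh}. The propagation
of an extremal sequence in Step~1 of the proof of Theorem~\ref{tm:lim} is the
device of Erd\H os, Feller and Pollard~\cite{EFP}. Squeezing between monotone
maxima and minima is classical for finite Markov chains, and
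Shenoy~\cite{Sh} applies it to the discrete renewal sequence with bounded steps.
A minimum principle for renewal systems also occurs, as an auxiliary fact,
in~\cite[\S3]{VSh2}.

The paper is arranged as follows. Section~\ref{pt:2} contains the limit theorem
for a pair of barriers. Section~\ref{pt:3} fixes the terminology of
self-similarity. In Section~\ref{pt:4} we state and prove the main result,
Theorem~\ref{tm:main}. Section~\ref{pt:5}, which is not needed for that proof,
gives examples and shows that the argument also covers the two cases treated
separately in~\cite{VSh2}.

\section{A limit theorem}\label{pt:2}
Write \(\mathbb R^*=\mathbb R\setminus\{0\}\). Fix finitely many real numbers
\(q_k\) with \(0<|q_k|<1\), and weights \(p_k>0\) with \(\sum_kp_k=1\). Let
\(\Gamma\) be the multiplicative group generated by the \(q_k\), and assume that
\begin{equation}\label{eq:arith}
	\{|\gamma|:\gamma\in\Gamma\}=e^{\nu\mathbb Z}
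\end{equation}
for some \(\nu>0\). Then the set
\[
	W=\{w\in\Gamma: 1\leqslant|w|\leqslant 1/\min\nolimits_k|q_k|\}
\]
is finite. Let \(f\leqslant g\) be real functions on \(\mathbb R^*\) such that
\begin{equation}\label{eq:bar}
	\forall\lambda\in\mathbb R^*\qquad
	f(\lambda)\geqslant\sum_kp_kf(q_k\lambda),\qquad
	g(\lambda)\leqslant\sum_kp_kg(q_k\lambda),
\end{equation}
and put
\[
	m(\lambda)=\min_{w\in W}f(w\lambda),\qquad
	M(\lambda)=\max_{w\in W}g(w\lambda).
\]

\begin{lem}\label{lem:max}
If \(\gamma\in\Gamma\) and \(|\gamma|\geqslant 1\), then for all
\(\lambda\in\mathbb R^*\)
\begin{gather}\label{eq:max}
	m(\lambda)\leqslant f(\gamma\lambda)\leqslant g(\gamma\lambda)
	\leqslant M(\lambda),\\ \label{eq:mon}
	m(\lambda)\leqslant m(\gamma\lambda)\leqslant M(\gamma\lambda)
	\leqslant M(\lambda).
\end{gather}
\end{lem}
\begin{proof}
For \(\gamma\in W\), the inequalities~\eqref{eq:max} hold by definition. For
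\(\gamma\notin W\) we have \(1<|q_k\gamma|<|\gamma|\) for every \(k\), so they
follow from~\eqref{eq:bar} by induction on
\(|\gamma|=1,e^\nu,e^{2\nu},\ldots\) Applying~\eqref{eq:max} to all
\(w\gamma\) with \(w\in W\) gives~\eqref{eq:mon}.
\end{proof}

\begin{tm}\label{tm:lim}
Suppose in addition that \(f\) is lower semicontinuous, \(g\) is upper
semicontinuous, and \(g(\lambda)-f(\lambda)\to0\) as \(|\lambda|\to\infty\).
Then there is a continuous function \(s\geqslant m\) on \(\mathbb R^*\) such
that \(s(\gamma\lambda)=s(\lambda)\) for all \(\gamma\in\Gamma\), and
\(f(\lambda)-s(\lambda)\to0\) as \(|\lambda|\to\infty\).
\end{tm}
\begin{proof}
Define
\[
	s(\lambda)=\liminf_{\gamma\in\Gamma,\;|\gamma|\to\infty}f(\gamma\lambda).
\]
This function is \(\Gamma\)-invariant, and \(m\leqslant s\leqslant M\)
by~\eqref{eq:max}.

\textit{Step~1.} Fix \(\lambda\). Call a sequence \(\lambda_j\in\Gamma\lambda\)
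\emph{minimizing} if \(|\lambda_j|\to\infty\) and
\(f(\lambda_j)\to s(\lambda)\), and choose such a sequence. In the inequality
\[
	f(\lambda_j)-s(\lambda)\geqslant
	\sum_kp_k\bigl(f(q_k\lambda_j)-s(\lambda)\bigr)
\]
the left side tends to zero, while each term on the right has a nonnegative
lower limit. Hence each term tends to zero, that is, every sequence
\(q_k\lambda_j\) is minimizing. By iteration, \(q\lambda_j\) is minimizing
whenever \(q\) is a product of nonnegative powers of the \(q_k\).

\textit{Step~2.} Clear denominators in the finite set \(W\): if \(c\) is a high
enough power of \(\prod_kq_k\), then every \(wc\) with \(w\in W\) is such a
product. Thus \(f(wc\lambda_j)\), and with it \(g(wc\lambda_j)\), tends to
\(s(\lambda)\) for every \(w\in W\). So \(m(c\lambda_j)\) and \(M(c\lambda_j)\)
both tend to \(s(\lambda)\). By~\eqref{eq:mon},
\begin{equation}\label{eq:squeeze}
	m(\gamma\lambda)\nearrow s(\lambda),\qquad
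	M(\gamma\lambda)\searrow s(\lambda)\qquad
	\text{as }|\gamma|\to\infty,\ \gamma\in\Gamma.
\end{equation}

\textit{Step~3.} Take \(b\in\Gamma\) with \(|b|=e^\nu\).
By~\eqref{eq:squeeze}, \(s\) is the supremum of the lower semicontinuous
functions \(m(b^j\lambda)\), \(j\geqslant0\), and the infimum of the upper
semicontinuous functions \(M(b^j\lambda)\). Hence \(s\) is continuous. For
\(\varepsilon>0\), the open sets
\(\{\lambda:M(b^j\lambda)-m(b^j\lambda)<\varepsilon\}\) increase with \(j\) and
cover \(\mathbb R^*\). So from some \(j\) on they contain the compact set
\(1\leqslant|\lambda|\leqslant e^\nu\); this is Dini's argument. Therefore
\(M(\lambda)-m(\lambda)\to0\) as \(|\lambda|\to\infty\). Both \(f\) and \(s\)
lie between \(m\) and \(M\), and the theorem follows.
\end{proof}

\section{Self-similar functions and their scaling group}\label{pt:3}
We use the terminology of~\cite{VSh1}. Let \(n>1\), and let real numbers
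\(a_k>0\), \(d_k\), \(\beta_k\), where \(k=1,\ldots,n\), satisfy
\(\sum_ka_k=1\) and \(\sum_ka_kd_k^2<1\). Put \(\alpha_1=0\) and
\(\alpha_{k+1}=\alpha_k+a_k\). The \emph{self-similar function} with these
parameters is the real function \(P\in L_2[0,1]\) determined, through the
contraction principle, by the relations
\begin{equation}\label{eq:self}
	P(\alpha_k+a_kx)=\beta_k+d_kP(x)\qquad
	\text{for a.e. }x\in(0,1),\quad k=1,\ldots,n.
\end{equation}
The parameters are fixed from now on, and the notions below refer to them.

Put \(q_k=a_kd_k\). Since \(q_k^2\leqslant a_kd_k^2\), we have \(|q_k|<1\). The
function \(P\) has \emph{positive spectral order} if at least two of the \(d_k\)
are nonzero. (In~\cite{VSh1} some \(\beta_k\) is also required to be nonzero; we
do not need this.) The order is then the unique \(D>0\) with
\[
	\sum_{k=1}^n|q_k|^{D/2}=1.
\]
The function \(P\) is \emph{arithmetically self-similar with step} \(\nu>0\) if
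the nonzero \(q_k\) satisfy \(|q_k|=e^{-l_k\nu}\), where the \(l_k\) are
positive integers with greatest common divisor \(1\). In this case the group
\(\Gamma\) generated by the nonzero \(q_k\) satisfies~\eqref{eq:arith}. The
parity condition of~\cite{VSh1} reads:
\begin{equation}\label{eq:par}
	\text{for some \(k\), either \(d_k>0\) and \(l_k\) is odd,
	or \(d_k<0\) and \(l_k\) is even.}
\end{equation}

\begin{lem}\label{lem:group}
Assume~\eqref{eq:par}. Then \(e^\nu\in\Gamma\), and if some \(d_k\) is negative,
then also \(-1\in\Gamma\).
\end{lem}
\begin{proof}
If no \(d_k\) is negative, then \(\Gamma=e^{\nu\mathbb Z}\)
by~\eqref{eq:arith}. Let some \(d_k\) be negative, and suppose that
\(-1\notin\Gamma\). An element of \(\Gamma\) is then determined by its modulus.
So every nonzero \(q_k\) equals \(b^{l_k}\), where \(b\in\Gamma\) has modulus
\(e^{-\nu}\). Necessarily \(b<0\), so every nonzero \(d_k\) has the sign
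\((-1)^{l_k}\), contrary to~\eqref{eq:par}. Thus \(-1\in\Gamma\), and
\(e^\nu\in\Gamma\) by~\eqref{eq:arith}.
\end{proof}

\section{The operator pencil and its spectrum}\label{pt:4}
\subsection{The operator model}
Let \(\mathcal H\) be the space \(\Wo_2^1[0,1]\) with the inner product
\(\langle y,z\rangle=\int_0^1y'\overline{z'}\,dx\), and let \(\mathfrak I\) be
the pairing between \(\Wo_2^{-1}[0,1]\) and \(\mathcal H\). The weight
\(\rho=P'\) acts by \(\mathfrak I[\rho,y]=-\int_0^1P\overline{y'}\,dx\). As
in~\cite{VSh1}, the problem~\eqref{eq:1},~\eqref{eq:2} is understood as the
spectral problem for the pencil \(T_\rho\) given by
\[
	\forall y,z\in\mathcal H\qquad\mathfrak I[T_\rho(\lambda)y,z]=
	\int_0^1\bigl\{y'\overline{z'}+\lambda P\cdot(y\overline z)'\bigr\}\,dx.
\]
For real \(\lambda\), the index \(\ind T_\rho(\lambda)\) is the largest dimension
of a subspace on which this form is uniformly negative. The form equals
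\(\langle(1-\lambda K)y,z\rangle\), where the operator \(K\) in \(\mathcal H\)
is defined by
\[
	\langle Ky,z\rangle=-\int_0^1P\cdot(y\overline z)'\,dx.
\]
In particular, \(\langle Ky,y\rangle=\mathfrak I[\rho,|y|^2]\).

\begin{lem}\label{lem:K}
The operator \(K\) is compact and self-adjoint, and its nonzero eigenvalues are
simple.
\end{lem}
\begin{proof}
We have \(K=B+B^*\), where
\(\langle By,z\rangle=-\int_0^1Py\overline{z'}\,dx\). Since
\(\|By\|_{\mathcal H}\leqslant\|P\|_{L_2}\|y\|_C\) and \(\mathcal H\) is
compactly embedded in \(C[0,1]\), the operator \(B\) is compact.

Let \(y=\lambda Ky\), and put \(u=y'+\lambda Py\). Then
\(\int_0^1(u\overline{z'}+\lambda Py'\overline z)\,dx=0\) for all
\(z\in\mathcal H\). So \(u\) is absolutely continuous with \(u'=\lambda Py'\),
and
\[
	y'=u-\lambda Py,\qquad u'=\lambda Pu-\lambda^2P^2y.
\]
This linear system has integrable coefficients. Its solutions with \(y(0)=0\)
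are therefore determined by the single number \(u(0)\).
\end{proof}

Let \(\mu_j\) be the nonzero eigenvalues of \(K\), and put
\[
	N(\lambda)=\#\{j:\lambda\mu_j>1\},\qquad
	\overline N(\lambda)=\#\{j:\lambda\mu_j\geqslant1\}.
\]
By the spectral theorem \(\ind T_\rho(\lambda)=N(\lambda)\). This is also the
number of eigenvalues \(1/\mu_j\) of the pencil strictly between \(0\) and
\(\lambda\). The functions \(N\) and \(\overline N\) are locally finite sums of
indicators of open and of closed half-lines, respectively. Hence \(N\) is lower
semicontinuous and \(\overline N\) is upper semicontinuous. Since the \(\mu_j\)
are distinct,
\begin{equation}\label{eq:jump}
	N\leqslant\overline N\leqslant N+1.
\end{equation}

\subsection{Asymptotics of the spectrum}
The main result is the following statement, \cite[Theorem~4.2]{VSh1}.

\begin{tm}\label{tm:main}
Let \(P\in L_2[0,1]\) be arithmetically self-similar with step \(\nu\) and of
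positive spectral order \(D\), and let~\eqref{eq:par} hold. Then:
\begin{enumerate}
\item There are continuous nonnegative \(1\)-periodic functions \(s_\pm\) such
that
\[
	\ind T_\rho(\lambda)=|\lambda|^{D/2}\left(s_\pm\left(
	\frac{\ln|\lambda|}{\nu}\right)+o(1)\right)\qquad
	\text{as }\lambda\to\pm\infty.
\]
\item If some \(d_k\) is negative, then \(s_+=s_-\).
\item If \(\mathfrak I[\rho,|y|^2]>0\) for some \(y\in\mathcal H\), then \(s_+\)
is everywhere positive. If \(\mathfrak I[\rho,|y|^2]<0\) for some
\(y\in\mathcal H\), then \(s_-\) is everywhere positive.
\end{enumerate}
\end{tm}

Self-similarity enters the proof through one inequality.

\begin{lem}\label{lem:split}
For every real \(\lambda\),
\[
	0\leqslant N(\lambda)-\sum_{k=1}^nN(q_k\lambda)\leqslant n-1.
\]
\end{lem}
\begin{proof}
The functions vanishing at \(\alpha_2,\ldots,\alpha_n\) form a subspace
\(\mathcal H_0\subset\mathcal H\) of codimension \(n-1\). The formulae
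\(y_k(x)=a_k^{-1/2}y(\alpha_k+a_kx)\) define a unitary map
\(y\mapsto(y_1,\ldots,y_n)\) of \(\mathcal H_0\) onto \(\mathcal H^n\).
By~\eqref{eq:self},
\[
	\langle Ky,y\rangle=-\sum_{k=1}^na_k\int_0^1(\beta_k+d_kP)\,
	(|y_k|^2)'\,dx=\sum_{k=1}^nq_k\langle Ky_k,y_k\rangle,
\]
because \(\int_0^1(|y_k|^2)'\,dx=0\). So on \(\mathcal H_0\) the form of
\(1-\lambda K\) is unitarily equivalent to the form of
\(\bigoplus_k(1-q_k\lambda K)\), whose index is \(\sum_kN(q_k\lambda)\).
Restriction to \(\mathcal H_0\) cannot raise the index. It lowers the index by
at most \(n-1\), as one sees by intersecting a negative subspace with
\(\mathcal H_0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
\textit{Step~1.} Let \(k\) run over the indices with \(q_k\neq0\); there are at
least two. Since \(N(0)=0\), Lemma~\ref{lem:split} and~\eqref{eq:jump} give
\[
	N(\lambda)\geqslant\sum_kN(q_k\lambda),\qquad
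	\overline N(\lambda)+n\leqslant\sum_kN(q_k\lambda)+2n\leqslant
	\sum_k\bigl(\overline N(q_k\lambda)+n\bigr).
\]
After division by \(|\lambda|^{D/2}\), these become the
inequalities~\eqref{eq:bar} for
\begin{equation}\label{eq:fg}
	f(\lambda)=\frac{N(\lambda)}{|\lambda|^{D/2}},\qquad
	g(\lambda)=\frac{\overline N(\lambda)+n}{|\lambda|^{D/2}},\qquad
	p_k=|q_k|^{D/2}.
\end{equation}
Here \(f\) is lower semicontinuous, \(g\) is upper semicontinuous, and
\(0\leqslant g-f\leqslant(n+1)|\lambda|^{-D/2}\). Theorem~\ref{tm:lim} provides
a continuous \(\Gamma\)-invariant function \(s\geqslant m\geqslant0\) with
\(f-s\to0\) as \(|\lambda|\to\infty\). Put \(s_\pm(t)=s(\pm e^{\nu t})\).
Assertions (1) and (2) now follow from Lemma~\ref{lem:group}.

\textit{Step~2.} Let \(\langle Ky,y\rangle>0\) for some \(y\). Then
\(N(\lambda)\geqslant1\) for all large positive \(\lambda\). If no \(q_k\) is
negative, then \(W\subset[1,\infty)\). If some \(q_k\) is negative, then
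\(N(\lambda)\geqslant N(q_k\lambda)\geqslant1\) for all large negative
\(\lambda\) as well. In either case
\[
	s(\lambda)\geqslant\min_{w\in W}f(w\lambda)>0
\]
for all large positive \(\lambda\), and \(s_+>0\) everywhere by periodicity.
Exchanging the two half-axes gives the assertion about \(s_-\).
\end{proof}

\section{Examples and other types of self-similarity}\label{pt:5}
\subsection{Three scaling groups}
Take \(n=3\), \(a_k=1/3\), \(d_2=0\) and \(|d_1|=|d_3|=1/2\). Then
\(\nu=\ln6\) and \(D/2=\log_62\). If \(d_1\) and \(d_3\) are positive, as for
the Cantor ladder, then \(\Gamma=6^{\mathbb Z}\). If they have opposite signs,
then \(\Gamma=\pm6^{\mathbb Z}\) and \(s_+=s_-\). If both are negative, then
\(\Gamma=(-6)^{\mathbb Z}\) and~\eqref{eq:par} fails.

\subsection{The degenerate arithmetic case}
Whenever~\eqref{eq:par} fails, every nonzero \(q_k\) equals
\((-e^{-\nu})^{l_k}\), so \(\Gamma\) is generated by \(-e^\nu\). The proof of
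Theorem~\ref{tm:main} used~\eqref{eq:par} only to identify \(\Gamma\). It now
gives the same asymptotics with continuous \(2\)-periodic functions satisfying
\(s_-(t)=s_+(t-1)\). They are positive when \(K\neq0\).
This is the asymptotic formula of~\cite[Theorem~4.1]{VSh2}.

\subsection{The non-arithmetic case}
Let \(P\) have positive spectral order, and suppose that the moduli of the
elements of \(\Gamma\) are dense in \((0,\infty)\). The closure
\(\overline\Gamma\) in \(\mathbb R^*\) is \((0,\infty)\) if no \(d_k\) is
negative, and \(\mathbb R^*\) otherwise. Take \(f\) and \(g\)
from~\eqref{eq:fg}, and define \(W\), \(m\), \(M\), \(s\) with
\(\overline\Gamma\) in place of \(\Gamma\). The set \(W\) is compact, so \(m\)
and \(M\) exist by semicontinuity. Lemma~\ref{lem:max} still holds, by induction
on the integer part of \(\ln|\gamma|/\ln(1/\max_k|q_k|)\). Step~1 of the proof
of Theorem~\ref{tm:lim} is unchanged.

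Given \(\varepsilon>0\), choose a finite set \(E\subset\Gamma\) such that for
every \(w\in W\) some \(w'\in E\) satisfies
\(1\leqslant w'/w\leqslant1+\varepsilon\). Since \(\overline N\) is
nondecreasing in \(|\lambda|\) on each half-axis,
\(g(w\lambda)\leqslant(1+\varepsilon)^{D/2}g(w'\lambda)\). Clearing denominators
in \(E\), as in Step~2 of that proof, and using~\eqref{eq:max}, we obtain
\[
	\limsup_{\gamma\in\overline\Gamma,\;|\gamma|\to\infty}f(\gamma\lambda)
	\leqslant\limsup_{j\to\infty}M(c\lambda_j)
	\leqslant(1+\varepsilon)^{D/2}s(\lambda).
\]
As \(\varepsilon\) is arbitrary, \(|\lambda|^{-D/2}\ind T_\rho(\lambda)\) has
finite limits as \(\lambda\to\pm\infty\), and they coincide if some \(d_k\) is
negative. The criterion for their positivity follows from \(s\geqslant m\) as
before. This is~\cite[Theorem~4.2]{VSh2}.

\end{document}
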